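# A short proof that random Lipschitz functions on weak expanders are flat

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krueger, Li and Park proved that a uniformly random $M$-Lipschitz function on an $n$-vertex, $d$-regular $\lambda$-expander with $\lambda\le d/5$ typically has range $O(M\log\log n)$, provided $M$ is not too large. Their proof combines entropy with a two-stage graph container construction. We give a short, self-contained counting proof. It allows $M$ up to $d/(800\log d)$ for every $\lambda\le d/5$ and improves their variance bound to $8M^2$. It also applies to spectral expanders with $\lambda\le(1-\delta)d$.

## 1. Introduction

Throughout, $G=(V,E)$ is a connected $d$-regular graph on $n$ vertices with $d\ge2$, and $M$ is a positive integer. Logarithms are to base 2, and $[a,b]$ denotes an interval of integers. We write $N(S)$ for the set of vertices with a neighbour in $S$, and $B(S,t)$ for the set of vertices within distance $t$ of $S$.

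A function $f:V\to\mathbb Z$ is *Lipschitz* if $|f(x)-f(y)|\le M$ for every edge $xy$. Its *range* is $R(f)=\max f-\min f+1$. Let $\mathrm{Lip}_{v_0}$ be the set of Lipschitz functions with $f(v_0)=0$.

The graph $G$ is a *$\lambda$-expander* if
$$\Big|e(S,T)-\frac dn|S||T|\Big|\le\lambda\sqrt{|S||T|}\qquad\text{for all }S,T\subseteq V,\tag{1}$$
where $e(S,T)$ counts the adjacent pairs in $S\times T$. For such a graph, $\mathrm{Lip}^*_k$ is the set of Lipschitz functions that take a value outside $[k,k+M]$ on at most $2\lambda n/d$ vertices.

### Previous results

Peled, Samotij and Yehudayoff [PSY] proved that typically $R(f)=O(M\log\log n)$ when $\lambda\le d/(32(M+1)\ln(9Md^2))$. They asked whether weaker expansion or larger $M$ can be allowed. To our knowledge, the best result for weak expanders is the following, and the original proof is the only one available.

**Theorem A** (Krueger, Li and Park [KLP, Theorems 1.2 and 1.3]). *There are universal constants $c,C,c',C'>0$ with the following property. Let $G$ be a $\lambda$-expander with $\lambda\le d/5\le cn$, and let*
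$$M\le\min\Big\{\frac{c\,d^{3/2}}{\lambda\log d},\ (\log n)^C\Big\}.$$
*If $f$ is uniform in $\mathrm{Lip}_{v_0}$, then*
$$\mathbb P\Big(R(f)\ge C'M\frac{\log\log n}{\log(d/\lambda)}+2(M+1)\Big)\le n^{-c'},$$
*and $\operatorname{Var}f(v)=O\big((M\lceil\log M/\log(d/2\lambda)\rceil)^2\big)$ for every $v$. If $f$ is uniform in $\mathrm{Lip}^*_k$, then for every $v$ and every integer $t\ge2$,*
$$\mathbb P(f(v)>k+tM+1)\le2^{-|B(v,t-1)|/(5M)}.$$

(For $M=1$, the ceiling in the variance bound must be read as 1.)

For the related model of $\mathbb Z$-homomorphisms, Dong and Park [DP] recently proved flatness on bipartite spectral expanders of large degree with $\lambda\le(1-\delta)d$. They combine a flattening operation with Galvin's approximating quadruples and a reconstruction lemma.

### What is new

We give a short proof of the following strengthening of Theorem A.

**Theorem 1.** *Let $G$ be a $\lambda$-expander with $\lambda\le d/5$, and let $M\le d/(800\log d)$.*

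**(a)** *If $f$ is uniform in $\mathrm{Lip}_{v_0}$, then each of the following holds with probability at least $1-1/n$:*
$$R(f)<2M+1+2M\frac{\log(10M\log n)}{\log(d/\lambda)},\qquad R(f)<4M+1+2M\frac{\log\log n}{\log(d/\lambda)}.$$

**(b)** *If $f$ is uniform in $\mathrm{Lip}_{v_0}$, then $\operatorname{Var}f(v)\le8M^2$ for every $v$.*

**(c)** *If $f$ is uniform in $\mathrm{Lip}^*_k$, then $\mathbb P(f(v)>k+tM)\le2^{-|B(v,t-1)|/(5M)}$ for every $v$ and every integer $t\ge2$.*

*Theorem 1 implies Theorem A.* Take $c=1/1600$ and any $C>0$. Then $d\le n/2$, so (1) with $S=\{v\}$ and $T=N(v)$ gives $\lambda\ge\sqrt d/2$. Hence $M\le d/(800\log d)$, and Theorem 1 applies. Since $M\ge1$, we have $n>d>2^{10}$, and so $10M\log n\le(\log n)^{C+2}$. The first bound in (a) now gives the range bound of Theorem A with $C'=2C+4$ and $c'=1$. Parts (b) and (c) give the other two assertions. ∎

When $\lambda$ is of order $d$, the permitted size of $M$ grows from order $\sqrt d/\log d$ to order $d/\log d$. Section 5 treats spectral expanders with $\lambda\le(1-\delta)d$, a question raised in [KLP, Section 6].

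The proof has two steps.

1. Take any two fixed sets $U$ and $F$. Suppose $f$ is above its median on $F$, and that near $U\cup F$ it exceeds its median by more than $M$ only inside $U$. We show that this has probability at most $(M+1)(1+1/M)^{|U|-|F|}$.
2. Around any peak of $f$, a single greedy choice produces such a pair with $|U|\le\frac34|F|$. The pair is determined by $O(|F|/d)$ vertices, so a union bound suffices.

Step 1 is the main new ingredient, and it replaces the entropy argument of [KLP]. It requires no structure of $U$ and $F$, so their random covers and $\psi$-approximating pairs are also unnecessary.

The idea of lowering a high region to gain choices on its boundary appears in [PSY]. The greedy choice is the basic step of Sapozhenko's container method [S1, S2], and is one of the steps in [KLP, Lemma 3.3]. We use no result of these papers without proof.

## 2. The lowering lemma

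The *median* $m(f)$ is the least integer $m$ with $|\{f>m\}|\le n/2$. Let $\Omega$ be the set of Lipschitz functions with median 0. Both $\Omega$ and $\mathrm{Lip}_{v_0}$ contain exactly one translate of each Lipschitz function. So if $f$ is uniform in $\mathrm{Lip}_{v_0}$, then $f-m(f)$ is uniform in $\Omega$.

For $U,F\subseteq V$, let
$$\mathcal E(U,F)=\{f\in\Omega:\ f\ge1\text{ on }F,\ \text{ and }\ f\le M\text{ on }B(U\cup F,1)\setminus U\}.$$
The following lemma uses neither regularity nor expansion.

**Lemma 2.** *For all $U,F\subseteq V$,*
$$|\mathcal E(U,F)|\le(M+1)\,(1+1/M)^{|U|-|F|}\,|\Omega|.$$

*Proof.* Put $X=U\cup F$ and $\beta=1+1/M$. For $f\in\mathcal E(U,F)$ define
$$Z=\{x\in X:0\le f(x)\le M+1\},\qquad A=\{x\in X:f(x)\ge M+2\}.$$
We will lower $f$ by one on $A$ and choose new values in $[0,M]$ on $Z$.

Partition $\mathcal E(U,F)$ into classes, putting two functions in the same class if they have the same set $Z$ and agree outside it. Fix a class $\mathcal C$. Its members share $Z$, $A$ and their restriction $p$ to $V\setminus Z$. For $z\in Z$, let $a_z$ and $b_z$ be the least and greatest values of $f(z)$ over $f\in\mathcal C$, and put
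$$I_z=[a_z,b_z],\qquad J_z=[a_z-1,b_z]\cap[0,M].$$
Let $\mathcal C'$ be the set of all $h:V\to\mathbb Z$ such that
$$h=p-1\ \text{ on }A,\qquad h(z)\in J_z\ \text{ for }z\in Z,\qquad h=p\ \text{ elsewhere}.$$

**(i) We have $|\mathcal C'|\ge\beta^{|F|-|U|}|\mathcal C|$.**

Let $i_z=|I_z\cap\{0,M+1\}|$. Since $I_z\subseteq[0,M+1]$, we have $|J_z|=|I_z|+1-i_z$. If $i_z=0$ then $|I_z|\le M$, and if $i_z=2$ then $|I_z|=M+2$. So for each of $i_z=0,1,2$,
$$|J_z|\ge\beta^{1-i_z}|I_z|.$$
Now $0\in I_z$ only if $z\notin F$, and $M+1\in I_z$ only if $z\in U$. Thus $1-i_z\ge\mathbf 1_F(z)-\mathbf 1_U(z)$, and
$$|\mathcal C'|=\prod_{z\in Z}|J_z|\ \ge\ \beta^{|F\cap Z|-|U\cap Z|}\prod_{z\in Z}|I_z|\ \ge\ \beta^{|F|-|U|}|\mathcal C|.$$
The last inequality uses $F\setminus Z\subseteq A\subseteq U\setminus Z$.

**(ii) Every $h\in\mathcal C'$ is Lipschitz.**

By construction, for each vertex $w$, some $f\in\mathcal C$ has $h(w)\le f(w)$, and some $f\in\mathcal C$ has $h(w)\ge f(w)-1$.

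Let $x,y$ be adjacent. The inequality $h(x)-h(y)\le M$ is clear if $h(x)\le M$ and $h(y)\ge0$. In each remaining case we find $f\in\mathcal C$ with $h(x)-h(y)\le f(x)-f(y)$, which suffices.

- Suppose $h(y)<0$. Then $y\notin Z\cup A$, so $h(y)=f(y)$ for all $f\in\mathcal C$. Choose $f$ with $h(x)\le f(x)$.
- Suppose $h(x)>M$ and $x\in X$. Then $x\in A$, so $h(x)=f(x)-1$ for all $f\in\mathcal C$. Choose $f$ with $h(y)\ge f(y)-1$.
- Suppose $h(x)>M$ and $x\notin X$. Take any $f\in\mathcal C$. Then $f(x)=h(x)>M$, so $x\notin B(X,1)$ by the definition of $\mathcal E(U,F)$. Hence $y\notin X$ and $h(y)=f(y)$.

**(iii) The sets $\mathcal C'$ are disjoint and have total size at most $(M+1)|\Omega|$.**

Any $h\in\mathcal C'$ determines $Z=\{x\in X:0\le h(x)\le M\}$ and $A=\{x\in X:h(x)>M\}$. It therefore determines $p$, and hence $\mathcal C$. This proves disjointness.

For $f\in\mathcal C$ and $h\in\mathcal C'$ we have $\{h\ge0\}=\{f\ge0\}$ and $\{h>M\}\subseteq\{f>0\}$. Since $m(f)=0$, this gives $m(h)\in[0,M]$. Exactly $(M+1)|\Omega|$ Lipschitz functions have median in $[0,M]$.

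Summing (i) over the classes and applying (iii) proves the lemma. ∎

## 3. The tail bound

For $0<\varepsilon<1$, consider the following expansion property.

> $(\mathrm E_\varepsilon)$ If $|F|\le n/2$ and every vertex of $U$ has at least $(1-\varepsilon)d$ neighbours in $F$, then $|U|\le(1-\varepsilon)|F|$.

For Theorem 1 we need only $\varepsilon=1/4$.

**Proposition 3.** *Suppose that $G$ satisfies $(\mathrm E_\varepsilon)$ and that $M\le\varepsilon^2d/(50\log d)$. Let $f$ be uniform in $\mathrm{Lip}_{v_0}$. Then for every vertex $v$ and every integer $t\ge1$,*
$$\mathbb P\big(|f(v)-m(f)|>tM\big)\le\frac1d\,2^{-4\varepsilon|B(v,t)|/(5M)}.$$
*The probability is zero if $|B(v,t)|>n/2$.*

*Proof.* Fewer than $n/2$ values of $f$ lie below $m(f)$, so $m(-f)\le-m(f)$. By the symmetry $f\mapsto-f$, the probability in question is therefore at most $2q$, where
$$q=|\{f\in\Omega:f(v)>tM\}|\,/\,|\Omega|.$$

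**Seeds.** Let $G^4$ be the graph joining distinct vertices at distance at most 4 in $G$. Its degrees are at most $d\sum_{i=0}^3(d-1)^i\le d^4$. Call $T\subseteq V$ a *seed* if
$$v\in T,\qquad G^4[T]\text{ is connected},\qquad |N(T)|\ge\varepsilon d|T|.$$
Walking around a spanning tree shows that a seed of size $s$ is the vertex set of a walk of length $2(s-1)$ from $v$ in $G^4$. So there are at most $d^{8(s-1)}$ seeds of size $s$.

For a seed $T$ put
$$U_T=\{u:\ |N(u)\cap N(T)|\ge(1-\varepsilon)d\},\qquad F_T=N(T)\cup B(v,t).$$
Note that $T\subseteq U_T\subseteq B(T,2)$.

**Claim.** *Every $f\in\Omega$ with $f(v)>tM$ lies in $\mathcal E(U_T,F_T)$ for some seed $T$ with $|F_T|\le n/2$.*

Let $H=\{f>M\}$. As $f$ is Lipschitz, $B(v,t-1)\subseteq H$ and $f\ge1$ on $B(H,1)$. Let $T$ be a maximal seed contained in $H$. One exists because $\{v\}$ is a seed. Then $F_T\subseteq B(H,1)$, so $f\ge1$ on $F_T$. Since $m(f)=0$, it follows that $|F_T|\le n/2$.

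A vertex outside $U_T$ has more than $\varepsilon d$ neighbours outside $N(T)$. If it lay in $H\cap B(T,4)$, adding it to $T$ would give a larger seed in $H$. Hence
$$H\cap B(T,4)\subseteq U_T.\tag{2}$$
In particular, every vertex of $H$ adjacent to $U_T$ lies in $U_T$. The ball $B(v,t-1)$ is a connected subset of $H$ containing $v$, so it lies in $U_T$. Therefore $F_T\subseteq B(U_T,1)$, and so $B(U_T\cup F_T,1)\subseteq B(T,4)$. By (2), $f\le M$ on $B(U_T\cup F_T,1)\setminus U_T$. This proves the claim. It also shows that $q=0$ if $|B(v,t)|>n/2$.

**Union bound.** Write $\gamma=4\varepsilon|B(v,t)|/(5M)$, and let $T$ be a seed with $|F_T|\le n/2$. By $(\mathrm E_\varepsilon)$ we have $|F_T|-|U_T|\ge\varepsilon|F_T|$. Also $|F_T|\ge\frac45|B(v,t)|+\frac15\varepsilon d|T|$, since $F_T$ contains both $B(v,t)$ and $N(T)$. Thus
$$\frac{|F_T|-|U_T|}{M}\ \ge\ \gamma+\frac{\varepsilon^2d}{5M}|T|\ \ge\ \gamma+10|T|\log d.$$
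The claim, Lemma 2 and the inequality $(1+1/M)^M\ge2$ now give
$$q\le(M+1)\,2^{-\gamma}\sum_{s\ge1}d^{8(s-1)}d^{-10s}\le(M+1)\,d^{-8}\,2^{-\gamma}.$$
Since $M+1\le d$, we obtain $2q\le2^{-\gamma}/d$. ∎

## 4. Proof of Theorem 1

Put $K=d/\lambda\ge5$. Suppose $|F|\le n/2$ and every vertex of $U$ has at least $\theta d$ neighbours in $F$, where $\theta>1/2$. By (1),
$$\theta d|U|\le e(U,F)\le\tfrac12d|U|+\lambda\sqrt{|U||F|},\qquad\text{so}\qquad |F|\ge(\theta-\tfrac12)^2K^2|U|.\tag{3}$$
Taking $\theta=3/4$ gives $|U|\le\frac{16}{25}|F|$. So $(\mathrm E_{1/4})$ holds, and Proposition 3 applies with $\varepsilon=1/4$.

Taking $\theta=1$ in (3) gives $|B(v,t)|\ge K|B(v,t-1)|$ whenever $t\ge1$ and $|B(v,t)|\le n/2$. Such a ball therefore has size at least $K^t$, and also at least $dK^{t-1}\ge10MK^{t-1}$. Hence, for $f$ uniform in $\mathrm{Lip}_{v_0}$, every $v$ and every integer $t\ge1$,
$$\mathbb P\big(|f(v)-m(f)|>tM\big)\le\min\big\{2^{-K^t/(5M)},\ 4^{-K^{t-1}}\big\}.\tag{4}$$

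**(a)** The right side of (4) is at most $n^{-2}$ for each of
$$t=\Big\lceil\frac{\log(10M\log n)}{\log K}\Big\rceil\qquad\text{and}\qquad t=1+\Big\lceil\frac{\log\log n}{\log K}\Big\rceil.$$
For either choice, a union bound over $v$ shows that $R(f)\le2tM+1$ with probability at least $1-1/n$. Since $\lceil x\rceil<x+1$, this gives the two bounds.

**(b)** By (4), every vertex $u$ satisfies
$$\mathbb E\,(f(u)-m(f))^2\le M^2\Big(1+\sum_{t\ge1}(2t+1)\,4^{-5^{t-1}}\Big)\le2M^2.$$
Since $f(v)=(f(v)-m(f))-(f(v_0)-m(f))$, we get $\operatorname{Var}f(v)\le\mathbb E f(v)^2\le8M^2$.

**(c)** We first show that $|\mathrm{Lip}_k^*|\ge|\Omega|$, by the argument of [PSY, Lemma 1.1]. Given $f\in\Omega$, let $j$ be least such that $S=\{f\le j\}$ has more than $\lambda n/d$ elements. No edge joins $S$ to $T=\{f>j+M\}$, so (1) gives $|S||T|\le(\lambda n/d)^2$. Hence $|T|\le\lambda n/d$. Also $|\{f<j\}|\le\lambda n/d$ by the choice of $j$. So the translate $f+k-j$ lies in $\mathrm{Lip}^*_k$, and distinct members of $\Omega$ have distinct translates.

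Every $f\in\mathrm{Lip}^*_k$ takes values in $[k,k+M]$ on at least $3n/5$ vertices, so $m(f)\in[k,k+M]$. If also $f(v)>k+tM$, then $f(v)-m(f)>(t-1)M$. There are $M+1$ possible medians, so by Proposition 3 the number of such $f$ is at most
$$(M+1)\,|\Omega|\cdot\frac1d\,2^{-|B(v,t-1)|/(5M)}\ \le\ |\mathrm{Lip}^*_k|\;2^{-|B(v,t-1)|/(5M)}.$$
This completes the proof of Theorem 1, and hence of Theorem A. ∎

## 5. Any fixed spectral gap

This section is not needed for Theorem A.

**Corollary 4.** *Let $0<\delta<1$. Suppose that every adjacency eigenvalue of $G$ other than the largest has absolute value at most $(1-\delta)d$, and that $M\le\delta^2d/(1800\log d)$. Let $f$ be uniform in $\mathrm{Lip}_{v_0}$. Then $R(f)=O(\delta^{-1}M\log\log n)$ with probability at least $1-1/n$, and $\operatorname{Var}f(v)=O(\delta^{-2}M^2)$ for every $v$. The implied constants are absolute.*

*Proof.* Put $\varepsilon=\delta/6$, and let $\mathbf A$ be the adjacency matrix. Let $U,F$ satisfy the hypothesis of $(\mathrm E_\varepsilon)$, and write $\alpha=|F|/n\le1/2$. As in the standard proof of Tanner's bound, split $\mathbf 1_F$ into a constant vector and a vector of sum zero. This gives
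$$(1-\varepsilon)^2|U|\le\frac{\|\mathbf A\mathbf 1_F\|_2^2}{d^2}\le\big(\alpha+(1-\delta)^2(1-\alpha)\big)|F|\le\Big(1-\frac\delta2\Big)|F|\le(1-\varepsilon)^3|F|.$$
So $(\mathrm E_\varepsilon)$ holds, and Proposition 3 applies.

Put $K=1/(1-\varepsilon)$. Applying $(\mathrm E_\varepsilon)$ to consecutive balls gives $|B(v,t)|\ge dK^{t-1}$ whenever $t\ge1$ and $|B(v,t)|\le n/2$. Since $4\varepsilon d/(5M)\ge2$, Proposition 3 yields
$$\mathbb P\big(|f(v)-m(f)|>tM\big)\le4^{-K^{t-1}}.$$
Now argue as in parts (a) and (b) of Section 4. For the range, take $t=1+\lceil\log\log n/\log K\rceil$ and use $\log K\ge\varepsilon$. For the variance, the inequality $K^{t-1}\ge1+\varepsilon(t-1)$ gives $\sum_{t\ge1}(2t+1)4^{-K^{t-1}}=O(\varepsilon^{-2})$. ∎
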